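# The dimension of a convex family of proper mappings between balls

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $B_n$ be the unit ball in ${\bf C}^n$ and let $S$ be its boundary. Throughout, $n\ge 2$. D'Angelo and Lebl [DL] studied two measurements of complexity for proper holomorphic mappings from $B_n$ to $B_N$: the degree $d$ of a rational map, and the dimension $k$ of a convex family of maps. They asked how these numbers are constrained by $n$ and $N$. In this paper we answer the question for $k$ exactly for rational maps, in all dimensions (Theorem 1). For arbitrary proper maps we find the exact target dimension at which origin-preserving families first appear (Theorem 2), and we show that the rational answer then fails badly (Theorem 4).

Much is now known about the degree. Upper bounds were given by Meylan [M], in [DL], and by Chen, Gao, Yin and Yuan [CGYY]. Grundmeier [G] and [CGYY] showed that no bound linear in $N$ exists. Wang, Yue and Zhou [WYZ] proved Ebenfelt's sums of squares conjecture, and hence the Huang–Ji–Yin gap conjecture for single maps. For $k$, the best results we know of are still those of [DL]. These are a bound for polynomial families in terms of the degree, a bound for monomial families, and the inequality $N\ge n+2$ for origin-preserving families of positive dimension.

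List the monomials in $z_1,\dots,z_n$ by degree, and lexicographically within each degree:
$$1,\ z_1,\ \dots,\ z_n,\ z_1^2,\ z_1z_2,\ \dots$$
Let $T_r$ consist of the first $r$ of them, and put
$$\mu_n(r)=\#\,(T_r\cup z_1T_r\cup\dots\cup z_nT_r). \tag{1}$$
Theorem 1 says that a $k$-dimensional convex family of origin-preserving rational proper maps from $B_n$ to $B_N$ exists if and only if
$$N\ge \mu_n\big(\lceil\sqrt k\,\rceil+1\big)-1. \tag{2}$$
Thus the largest dimension is always a square. For $r\le n$ it jumps to $r^2$ at $N=(r+1)n-\binom r2$. The polynomial families of [DL, Proposition 3] turn out to be extremal among rational families of all degrees. The proof also gives a degree estimate that improves with $\sqrt k$ (Corollary 2).

For maps with no boundary regularity, the usual gap theorems are false already in codimension one ([Dor], [Hak]). Nevertheless the first case of (2) survives. By Theorem 2, an origin-preserving family of positive dimension requires $N\ge 2n$, with no hypothesis at the sphere. For rational maps this bound follows from the classification results of Faran [Fa1], [Fa2] and Huang–Ji [HJ].

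The later gaps disappear. Theorem 4 gives $k$-dimensional families of maps, continuous on the closed ball, as soon as $N\ge 2n+3k+3$. When $N=3n-2$, for example, an origin-preserving rational family has dimension at most $1$, while a continuous one can have dimension $\lfloor (n-5)/3\rfloor$. The two cases also differ for each fixed $n$. A rational family has $k\le N^2-c_nN^{2-1/n}$, whereas continuous families reach $N^2-N^{1+\epsilon}$. These examples come from a general existence theorem for proper maps whose boundary values satisfy several Hermitian equations (Theorem 3).

We do not determine all the valid quadruples $(n,N,d,k)$ of [DL]. That problem contains the sharp degree estimate, which we do not settle. Theorem 1 solves the problem that remains when the degree is unrestricted.

## I. Preliminaries

We use the definitions of [DL]. Let $f_1,\dots,f_{k+1}$ be proper maps from $B_n$ to balls, with linearly independent squared norms. They generate a *convex family of dimension $k$*. Its members are the proper maps whose squared norms are affine combinations of the $\|f_j\|^2$. Maps with equal squared norms are *norm equivalent*.

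The *rank* of a map is the dimension of the span of its components, and the rank of a family is the largest rank of a member. A family *maps to $B_N$* if its rank is at most $N$. It is *origin-preserving* if all its members vanish at $0$.

Let $V$ be a finite-dimensional space of holomorphic functions on $B_n$, with basis $p_1,\dots,p_m$. A *form on $V$* is a function $\sum c_{ij}p_i\overline{p_j}$ with $(c_{ij})$ Hermitian. The function determines the matrix. A form is a *relation* if it tends to $0$ as $\|z\|\to1$. The relations make up a real vector space ${\rm Rel}(V)$.

**Lemma 1.** (a) Let $V$ be spanned by the components of the generators of a $k$-dimensional family. Then $V$ contains the components of every member, the family has rank $\dim V$, and $k\le\dim{\rm Rel}(V)$.

(b) Suppose the components of a proper map $f$ span $V$, and $k\le \dim{\rm Rel}(V)$. Then $f$ belongs to a $k$-dimensional family whose members have their components in $V$.

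Proof. (a) The squared norm of a member is a form on $V$, so its components lie in $V$. The average of the $\|f_j\|^2$ has a positive definite matrix, and hence has rank $\dim V$. The $k$ differences $\|f_j\|^2-\|f_{k+1}\|^2$ are independent relations.

(b) Take independent relations $v_1,\dots,v_k$. For small $\epsilon>0$, each form $\|f\|^2+\epsilon v_j$ has a positive definite matrix, is not constant, and tends to $1$ at the sphere. It is therefore the squared norm of a proper map. In a linear dependence among these forms and $\|f\|^2$, the coefficients sum to zero, as we see by letting $\|z\|\to1$. It is thus a dependence among the $v_j$, and is trivial. ♠

## II. Families of rational maps

Let $V$ be a finite-dimensional space of polynomials. For $y\in{\bf C}^n\setminus\{0\}$, let $V_y$ be the subspace of those vanishing on the hyperplane $z\cdot y=1$, where $z\cdot y=\sum z_iy_i$. Put
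$$\nu(V)=\min_y\dim V_y .$$
The minimum is attained on a Zariski open set. We will compare both $\dim {\rm Rel}(V)$ and $\dim V$ with this number.

**Proposition 1.** $\dim{\rm Rel}(V)\le\nu(V)^2$.

Proof. Write $\nu=\nu(V)$. Let $\overline V$ be the space of polynomials in $y$ obtained by conjugating the coefficients of elements of $V$. Let $\mathcal R$ be the complex space of all $R(z,y)\in V\otimes\overline V$ divisible by $z\cdot y-1$. By polarization, replacing $\bar z$ by $y$ sends relations into $\mathcal R$. Hermitian matrices independent over ${\bf R}$ are independent over ${\bf C}$, so it suffices to show that $\dim\mathcal R\le\nu^2$.

Choose $a$ such that the space $W$ of elements of $\overline V$ divisible by $a\cdot y-1$ has dimension $\nu$. Expand $R\in\mathcal R$ about $a$:
$$R(z,y)=\sum_\alpha (z-a)^\alpha R_\alpha(y),\qquad R_\alpha\in\overline V.$$
Order the multi-indices by degree and then lexicographically. For $R\ne0$, let $\alpha(R)$ be the first index with $R_\alpha\neq0$.

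First we claim that $R_{\alpha(R)}\in W$. Indeed, we may write
$$R=\big((a\cdot y-1)+(z-a)\cdot y\big)\,Q .$$
The second summand raises the degree in $z-a$. Hence the first nonzero coefficient of $R$ is $a\cdot y-1$ times that of $Q$.

Next we claim that $\alpha(R)$ takes at most $\nu$ values. Suppose $R^1,\dots,R^l$ have distinct first indices. Choose $y$ with $\dim V_y=\nu$ at which none of their first coefficients vanishes. The polynomials $R^i(\cdot,y)$ lie in $V_y$. Their expansions about $a$ begin with distinct monomials, so they are independent. Thus $l\le\nu$.

Filter $\mathcal R$ by the first index. At most $\nu$ of the successive quotients are nonzero, and each injects into $W$. Therefore $\dim\mathcal R\le\nu^2$. ♠

The next lemma is a version of Green's hyperplane restriction theorem [Gr]. Such results were brought to CR geometry in [GLV], [GH] and [GN]. We derive the form we need from two standard facts.

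*Macaulay's theorem* [Mac]. Among sets $T$ of $r$ monomials of a given degree in $x_0,\dots,x_n$, the lexicographic segment minimizes $\#(x_0T\cup\dots\cup x_nT)$. Setting $x_0=1$ shows that the minimum is $\mu_n(r)$.

*Galligo's theorem* [E, Section 15.9]. Consider a space of homogeneous polynomials of a given degree, and a monomial order with $x_0>\dots>x_n$. In generic coordinates its set of initial monomials is strongly stable. That is, if it contains $x_jm$, then it contains $x_im$ for all $i<j$.

**Lemma 2.** If $\nu(V)\ge r\ge1$, then $\dim V\ge\mu_n(r)$.

Proof. Homogenize the elements of $V$ to a common degree. Use generic coordinates and the reverse lexicographic order. In this order, a homogeneous polynomial is divisible by $x_n$ exactly when its initial monomial is. The multiples of $x_n$ in $V$ form a space of dimension at least $r$. Hence the initial monomials of $V$ include $x_nT$ for some set $T$ of $r$ monomials.

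By strong stability they include every $x_iT$. There are $\dim V$ initial monomials in all, and Macaulay's theorem completes the proof. ♠

**Theorem 1.** Let $k\ge1$ and put $r=\lceil\sqrt k\,\rceil$.

(a) There is a $k$-dimensional convex family of rational proper maps from $B_n$ to $B_N$ if and only if $N\ge\mu_n(r)$.

(b) There is such a family preserving the origin if and only if $N\ge\mu_n(r+1)-1$.

Proof. Given a family, let $V$ be as in Lemma 1. Multiplication by a common denominator turns $V$ into a space of polynomials and sends relations injectively to relations. It does not affect vanishing on a general hyperplane. We may therefore apply the preceding results to spaces of rational functions. They give $k\le\nu(V)^2$, so $\nu(V)\ge r$ and $N\ge\dim V\ge\mu_n(r)$.

Now suppose the family preserves the origin. Then $1\notin V$, and we put $V^+=V\oplus{\bf C}1$. Let $f$ be a member and let $w$ be a general point. By polarization, $1-\langle f(z),f(w)\rangle$ vanishes on the hyperplane $\langle z,w\rangle=1$. This function lies in $V^+$ but not in $V$. Hence
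$$\nu(V^+)\ge\nu(V)+1\ge r+1, \tag{3}$$
and Lemma 2 gives $N+1\ge\mu_n(r+1)$.

For the converse, put $\rho=\|z\|^2-1$, and for $s\ge1$ put
$$Q_s=\sum_{z^\alpha\in T_s}2^{-|\alpha|}|z^\alpha|^2 .$$
Let $U_s$ be the set of monomials counted by $\mu_n(s)$. The form $\rho Q_s$ is diagonal, involves only monomials from $U_s$, and has constant term $-1$.

Every nonconstant $z^\beta\in U_s$ is a variable times an element of $T_s$. The coefficient of $|z^\beta|^2$ in $\rho Q_s$ is therefore at least $2^{1-|\beta|}-2^{-|\beta|}>0$.

It follows that $1+\frac12\rho Q_r$ is the squared norm of a proper monomial map whose components span the same space as $U_r$. For every form $Q$ on the span of $T_r$, the product $\rho Q$ is a relation on this space. We obtain $r^2$ independent relations, and Lemma 1 proves (a).

Similarly, $1+\rho Q_{r+1}$ is the squared norm of a proper map whose components span the same space as $U_{r+1}\setminus\{1\}$. Forms $Q$ on the span of $T_{r+1}\setminus\{1\}$ give $r^2$ independent relations $\rho Q$ on this space. Lemma 1 proves (b). ♠

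**Example 1.** For $r\le n$ we have $T_{r+1}=\{1,z_1,\dots,z_r\}$, and
$$\mu_n(r+1)-1=(r+1)n-\binom r2 .$$
Origin-preserving rational families of dimension $1$ thus begin at $N=2n$. Those of dimensions $2$, $3$ and $4$ all begin at $N=3n-1$.

**Example 2.** Let $\delta(n,d)=\binom{n+d}{n}-1$. For $r=\delta(n,d-1)$ we have $\mu_n(r+1)-1=\delta(n,d)$. Proposition 3 of [DL] gives a polynomial family of degree $d$, rank $\delta(n,d)$ and dimension $r^2$. By Theorem 1, allowing higher degrees or denominators cannot produce a larger origin-preserving family with this target.

**Corollary 1.** There is a $c_n>0$ such that every $k$-dimensional convex family of rational proper maps from $B_n$ to $B_N$ satisfies
$$k\le N^2-c_nN^{2-1/n}.$$

Proof. We may assume $k\ge1$. Let $r=\lceil\sqrt k\,\rceil$. Suppose $T_r$ consists of all monomials of degree less than $d$, together with $j$, but not all, of those of degree $d$. Then $U_r$ contains all monomials of degree at most $d$ and at least $j$ of degree $d+1$. Hence
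$$N-r\ge\binom{n+d-1}{n-1},\qquad r<\binom{n+d}{n}.$$
Thus $N-r\ge c\,r^{1-1/n}$. Treating the cases $r\ge N/2$ and $r<N/2$ separately, we get $N-r\ge c_nN^{1-1/n}$. Finally, $N^2-k\ge N(N-r)$. ♠

## III. Degree estimates for families

Theorem 3 of [DL] allows one to replace $N$ by $N-k$ in a degree estimate for a monomial family. Their Example 7 shows that this is false for polynomial families. Inequality (3) gives a saving of $\sqrt k$ for rational families. The case $n=2$ uses Meylan's argument [M], as presented in [CGYY].

**Corollary 2.** Let $f$ have degree $d$ and belong to a $k$-dimensional origin-preserving family of rational proper maps from $B_n$ to $B_N$. Put $r=\lceil\sqrt k\,\rceil$.

(a) If $n=2$, then $d\le (N-r)(N-r-1)/2$.

(b) If $n\ge3$, then $d$ is the degree of a rational proper map from $B_{n-1}$ to $B_{N-r-1}$.

Proof. By (3), the restrictions of $1$ and the components of $f$ to a general hyperplane span a space of dimension at most $N-r$. So $f$ maps a general hyperplane section of $B_n$ into an affine section of $B_N$ of dimension at most $N-r-1$. Both sections are balls, and restriction to a general hyperplane preserves the degree. This proves (b).

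For (a), write $f=P/q$ in lowest terms and put $F=(q,P)$. Let $[\ ,\ ]$ be the standard Hermitian form of signature $(1,N)$. Then $[F(z),F(w)]=0$ whenever $\langle z,w\rangle=1$.

For general $(p,e)$, the polynomial curve $t\mapsto F(p+te)$ has degree $d$ and never vanishes. It spans a space $E$ of dimension $s+1\le N-r$, and its derivatives of orders $0,\dots,s$ at $t=0$ form a basis of $E$. The unitary group is Zariski dense in the two-by-two matrices, so we may take $p$ and $e$ orthonormal.

For all $t$ and $\tau$ we have $\langle p+te,\ p+\tau(e-\bar tp)\rangle=1$. Taking Taylor coefficients in $\bar\tau$ gives
$$\big[F(p+te),\ D^j_{e-\bar tp}F(p)\big]=0, \tag{4}$$
where $D$ denotes the directional derivative. The case $j=0$ shows that $E$ is orthogonal to the null vector $F(p)$. The form is therefore definite on $E/{\bf C}F(p)$.

Consequently the equations (4) with $1\le j\le s$ are independent on $E$ at $t=0$. The $j$-th equation has coefficients of degree at most $j$ in $t$. By Cramer's rule, $F(p+te)$ is proportional to a nonzero polynomial vector of degree at most $1+\dots+s$. The components of $F(p+te)$ have no common zero, so $d\le s(s+1)/2$. ♠

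## IV. The gap for arbitrary proper maps

Polarization is not available without boundary regularity. We replace it by the maximum principle on subvarieties. The resulting lemma plays the part that Huang's lemma [H] plays for smooth maps.

**Lemma 3.** Let $u:B_n\to{\bf C}^a$ and $g:B_n\to{\bf C}^b$ be holomorphic. Suppose that $\|u\|^2-\|g\|^2$ tends to $0$ at the sphere and is negative at some point $p$. Then $a\ge n$.

Proof. Choose a linear map $L$ with $Lg(p)=u(p)$ and $\|L\|<1$. If $a<n$, then the variety $\{u=Lg\}$ has an irreducible component $X$ of positive dimension through $p$. It is closed in $B_n$ and is not compact. On $X$ we have
$$(1-\|L\|^2)\,\|g\|^2\le\|g\|^2-\|u\|^2 .$$
Hence $g$ tends to $0$ at the sphere along $X$. By the maximum principle $g$ vanishes on $X$. This contradicts $\|g(p)\|>\|u(p)\|$. ♠

**Theorem 2.** A positive-dimensional convex family of origin-preserving proper holomorphic maps from $B_n$ to $B_N$ exists if and only if $N\ge2n$. No boundary regularity is assumed.

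Proof. Existence follows from Theorem 1. Conversely, given a family, Lemma 1 provides a space $V$ of dimension $m\le N$ and a nonzero relation $v$ on $V$. It also provides a member $f$ whose components form a basis of $V$.

After changing the sign of $v$, we may assume that $v$ is negative somewhere. After a unitary change of the target,
$$v=\sum_{j=1}^m\lambda_j|f_j|^2 .$$
Let $a$ be the number of positive $\lambda_j$. Lemma 3 gives $a\ge n$.

Choose $c>0$ smaller than every positive $\lambda_j$, and consider
$$c\,(\|f\|^2-1)-v=\sum_{j=1}^m(c-\lambda_j)|f_j|^2-c .$$
This function tends to $0$ at the sphere and equals $-c$ at the origin. Exactly $m-a$ of its coefficients are positive. Lemma 3 now gives $m-a\ge n$. Hence $N\ge m\ge2n$. ♠

**Corollary 3.** Let $f$ and $g$ be origin-preserving proper maps from $B_n$ to balls. If their components together span a space of dimension less than $2n$, then $\|f\|^2=\|g\|^2$.

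Proof. Otherwise they generate a one-dimensional family of rank less than $2n$. ♠

## V. Large families of continuous maps

Lemma 3 says that a relation must have many eigenvalues of the appropriate sign. We now prove that a slightly stronger condition of this kind is sufficient for the existence of a proper map satisfying given relations.

Let $\mathcal A$ denote the space of maps to ${\bf C}^N$ that are holomorphic on $B_n$, continuous on its closure, and zero at the origin. Let $\mathcal H$ be a nonzero real vector space of Hermitian operators on ${\bf C}^N$. For a subspace $E\subset{\bf C}^N$ with orthogonal projection $P_E$, put
$$c(E)=\dim_{\bf C}\,{\rm span}\,\{P_EH: H\in\mathcal H+{\bf R}I\}.$$
Thus $c(E)\le\dim\mathcal H+1$. Call $E$ *large* if $\dim E\ge n+1+c(E)$.

**Theorem 3.** Suppose every nonzero $H\in\mathcal H$ is positive definite on some large subspace. Then every $f_0\in\mathcal A$ of sufficiently small supremum norm is a limit, uniformly on compact subsets of $B_n$, of maps $f\in\mathcal A$ such that
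$$\|f\|^2=1\quad\hbox{and}\quad\langle Hf,f\rangle=0\quad\hbox{on } S,\ \hbox{for all } H\in\mathcal H .$$
Each such $f$ maps $B_n$ properly to $B_N$.

The proof adds successive oscillating terms, in the manner of Nash [N] and Løw [Lo]. The rule for choosing their directions is that of Blackwell's approachability theorem [B].

We use one existence result, a special case of Drinovec Drnovšek–Forstnerič [DF, Theorem 1.1], which builds on [Dor] and [Hak]. *Every nonzero constant map from $B_n$ to $B_{n+1}$ is a limit, uniformly on compact sets, of proper holomorphic maps from $B_n$ to $B_{n+1}$.* The compactness argument in the next lemma is classical; see [R, Section 6.5] and [CG].

**Lemma 4.** Let $W$ be a continuous $N\times(n+1)$ matrix function on $S$. Let $K\subset B_n$ be compact and let $\epsilon>0$. Then there are $h\in\mathcal A$ and a continuous $g:S\to{\bf C}^{n+1}$ with $\|g\|=1$, such that $\|h-Wg\|<\epsilon$ on $S$ and $\|h\|<\epsilon$ on $K$.

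Proof. We may assume that $W$ is a polynomial in $z$ and $\bar z$. By the result just quoted, there are proper maps $G_j:B_n\to B_{n+1}$ tending to $0$ uniformly on compact sets. Put $g_j(z)=G_j(r_jz)$, with $r_j<1$ so close to $1$ that $1-1/j<\|g_j\|<1$ on $S$. The $g_j$ are bounded and each Taylor coefficient tends to $0$. Hence $g_j\to0$ in the weak-star topology of $L^\infty(S)$.

Let $h_j$ be the Cauchy integral of $Wg_j$. With $\sigma$ the normalized measure on $S$,
$$h_j(z)-W(z)g_j(z)=\int_S \Phi_z(\zeta)g_j(\zeta)\,d\sigma(\zeta),\qquad \Phi_z(\zeta)={W(\zeta)-W(z)\over(1-\langle z,\zeta\rangle)^n}. \tag{5}$$
Since $\|z-\zeta\|^2\le2|1-\langle z,\zeta\rangle|$, we have $\|\Phi_z(\zeta)\|\le C|1-\langle z,\zeta\rangle|^{1/2-n}$. By [R, Proposition 1.4.10], the $\Phi_z$ are bounded in $L^p(S)$ for some $p>1$.

Vitali's theorem now shows that $z\mapsto \Phi_z$ is continuous from the closed ball to $L^1(S)$. Its image is therefore compact. It follows that the left side of (5) extends continuously to the closed ball and tends to $0$ uniformly there. In particular $h_j\to0$ on compact sets. For large $j$, take $h=h_j-h_j(0)$ and $g=g_j/\|g_j\|$. ♠

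**Lemma 5.** Let $E$ be large and let $f\in\mathcal A$. Let $\psi\ge0$ be continuous on $S$ and supported in a closed spherical cap $\Sigma\ne S$. Given a compact $K\subset B_n$ and $\epsilon>0$, there are $f'\in\mathcal A$ and unit vectors $w(\zeta)\in E$ such that $\|f'-f\|<\epsilon$ on $K$ and, on $S$,
$$\|f'-f\|<\sqrt\psi+\epsilon,\qquad \big|\langle Hf',f'\rangle-\langle Hf,f\rangle-\psi\langle Hw,w\rangle\big|\le\epsilon\|H\|$$
for all $H\in\mathcal H+{\bf R}I$.

Proof. Let $L_1,\dots,L_c$ be a basis of the span that defines $c=c(E)$. The linearly dependent $c$-tuples in $E$ form a variety of complex codimension $\dim E-c+1\ge n+2$. Since $\Sigma$ has real dimension $2n-1$, transversality lets us approximate the maps $L_if$ uniformly on $\Sigma$ by smooth maps that are independent at every point.

Their orthogonal complement in $E$ is a bundle of rank at least $n+1$ over the contractible set $\Sigma$. Hence there are isometries $U(\zeta):{\bf C}^{n+1}\to E$, continuous in $\zeta\in\Sigma$, for which all the $U^*L_if$ are as small as we wish. Then $U^*Hf=U^*P_EHf$ is also as small as we wish, uniformly for $\|H\|\le1$.

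Apply Lemma 4 to $W=\sqrt\psi\,U$, extended by zero. Put $f'=f+h$ and $w=Ug$ on $\Sigma$, choosing $w$ arbitrarily elsewhere. On $S$, the map $f'$ is arbitrarily close to $f+\sqrt\psi\,w$. When we expand $\langle Hf',f'\rangle$, the cross term $2\sqrt\psi\,{\rm Re}\langle Hf,w\rangle$ is small by the choice of $U$. ♠

Proof of Theorem 3. Choose a basis $H_1,\dots,H_k$ of $\mathcal H$, and define
$$q(w)=(\langle H_1w,w\rangle,\dots,\langle H_kw,w\rangle)\in{\bf R}^k.$$
Let $C$ bound $|q|$ on unit vectors. By the hypothesis and compactness, there are an open cover $O_1,\dots,O_J$ of the unit sphere of ${\bf R}^k$, large subspaces $E_1,\dots,E_J$, and $\kappa>0$ such that
$$u\cdot q(w)\ge2\kappa\qquad\hbox{for } u\in O_j,\ w\in E_j,\ \|w\|=1. \tag{6}$$

Choose a continuous partition of unity $\chi_1,\dots,\chi_J$ on ${\bf R}^k$ such that $\chi_j(y)=0$ unless $|y|<\kappa/2$ or $-y/|y|\in O_j$. Choose also a continuous partition of unity $\beta_1,\beta_2$ on $S$, with each function supported in a cap other than $S$. Fix a small $\theta>0$, depending only on these data.

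For $f\in\mathcal A$, consider the functions $D=1-\|f\|^2$ and $y=q(f)/D$ on $S$. Call $f$ *short* if $D>0$ and $|y|<\kappa$ everywhere on $S$. Every sufficiently small $f_0$ is short.

*One step.* Given a short $f$ and a pair of indices $(j,l)$, put $t=\theta\beta_l\chi_j(y)$. Apply Lemma 5 with $E=E_j$ and $\psi=tD$. Up to uniform errors as small as we wish, the new map has
$$D'=(1-t)D,\qquad y'={y+t\,q(w)\over1-t}. \tag{7}$$

We check that it is short. Where $t=0$, formula (7) gives $y'=y$. Where $|y|<\kappa/2$, it gives $|y'|\le3\kappa/4$ if $\theta$ is small. At the remaining points we have $-y/|y|\in O_j$. Assuming $\theta C^2\le\kappa^2$, inequality (6) yields
$$|y+t\,q(w)|^2\le|y|^2-4t\kappa|y|+t^2C^2\le|y|^2-2t\kappa|y|\le(1-t)^2|y|^2 .$$
So $|y'|\le|y|$ there. The value of $|y'|$ in (7) is thus at most $\max(3\kappa/4,\sup|y|)<\kappa$. The new map is short when the errors are small enough.

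*One cycle.* Perform the $2J$ steps $(j,l)$ in succession. By (7), the function $y$ moves by $O(\theta)$ during the cycle. The $\chi_j$ are uniformly continuous on $\{|y|\le\kappa\}$, and $\sum_{j,l}\beta_l\chi_j=1$. For small $\theta$, the $2J$ values of $t$ at each point therefore add up to at least $\theta/2$.

Taking the errors small, we conclude that a cycle multiplies $\sup D$ by at most $e^{-\theta/3}$. We may also arrange that it changes $f$ by at most $4J\sqrt{\sup D}$ on $S$, and hence on the closed ball.

*The limit.* Repeat the cycle indefinitely, starting from $f_0$. Since $\sup D$ decays geometrically, the maps converge uniformly to some $f\in\mathcal A$. On $S$ we have $D\to0$ and $|q|\le\kappa D\to0$, so $f$ satisfies the required equations.

On any given compact set the total change can be made as small as we wish. Since $f(0)=0$ and $\|f\|=1$ on $S$, the maximum principle shows that $f$ is a proper map to $B_N$. ♠

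**Theorem 4.** There are $k$-dimensional convex families of origin-preserving proper maps from $B_n$ to $B_N$, all continuous on the closed ball, in each of the following cases.

(a) The integer $k\ge1$ is arbitrary and $N\ge2n+3k+3$.

(b) Given $n$ and $\epsilon>0$, for infinitely many $N$ and with $k\ge N^2-N^{1+\epsilon}$.

Proof. (a) It suffices to treat $N=2n+3k+3$. Put $m=n+k+2$, so that $N=m+(m+k-1)$. Identify ${\bf C}^m$ and ${\bf C}^{m+k-1}$ with the polynomials in one variable of degree less than $m$ and less than $m+k-1$. For a real polynomial $p$ of degree less than $k$, let $M_p:{\bf C}^m\to{\bf C}^{m+k-1}$ be multiplication by $p$. Let $\mathcal H$ consist of the operators
$$H_p=\begin{pmatrix}0&M_p^*\\ M_p&0\end{pmatrix}.$$

If $p\ne0$, then $M_p$ is injective, so $H_p$ has $m$ positive eigenvalues. The corresponding eigenvectors span a large subspace, because $m=n+1+(k+1)$.

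Apply Theorem 3 to a small $f_0$ with linearly independent components. A sufficiently close approximation $f$ also has independent components. The functions $\langle H_pf,f\rangle$ then form a $k$-dimensional space of relations, and Lemma 1 gives the family.

(b) Fix $r\ge2$ and put $M=r(r+n+1)$. Regard ${\bf C}^M$ as the space of $(r+n+1)\times r$ matrices, with the Hilbert–Schmidt norm. Let $\mathcal H$ consist of the operators $w\mapsto wA$, with $A$ Hermitian of trace zero.

If $A\ne0$, choose a unit eigenvector $\xi$ of $A$ with positive eigenvalue. The operator is positive definite on
$$E=\{x\xi^*:x\in{\bf C}^{r+n+1}\}.$$
For any $A'$ we have $P_E(wA')=w(A'\xi)\xi^*$, which depends linearly on the vector $A'\xi\in{\bf C}^r$. Hence $c(E)\le r$, and $E$ is large. Theorem 3 therefore gives proper maps $f$ that send $S$ into the Stiefel manifold
$$Y=\{w:w^*w=I/r\}.$$
This is a real algebraic manifold of dimension $2M-r^2$.

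Take the entries of $f_0$ to be small multiples of $e^{\lambda_jz_1}-1$, with $\lambda_1,\dots,\lambda_M$ independent over ${\bf Q}$. These entries are algebraically independent. Given $d$, choose $f$ so close to $f_0$ that the monomials of degree $d$ in its entries are linearly independent. Their span $V$ has dimension $N=\binom{M+d-1}{M-1}$. It is spanned by the components of the proper map $f^{\otimes d}$.

A form on $V$ is a real polynomial of degree $2d$ evaluated at $f$. It is a relation whenever that polynomial vanishes on $Y$. The growth of the Hilbert function of $Y$ shows that vanishing on $Y$ imposes $O(d^{2M-r^2})$ linear conditions as $d\to\infty$. Thus
$$\dim{\rm Rel}(V)\ge N^2-O\big(N^{(2M-r^2)/(M-1)}\big).$$
The exponent tends to $1$ as $r\to\infty$. Choose $r$ so that it is less than $1+\epsilon$, let $d$ be large, and apply Lemma 1. ♠

**Remark 1.** The exponent in (b) cannot be taken below $1$. Fix a nonzero $p\in V$, where $\dim V=N$. The forms $2\,{\rm Re}(h\bar p)$ with $h\in V$ make up a real space of dimension $2N-1$, and each has at most one square of either sign. By Lemma 3, none but zero is a relation. Hence every convex family to $B_N$ has $k\le(N-1)^2$.

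**Remark 2.** By Theorems 2 and 4, the least target dimension of a $k$-dimensional origin-preserving family lies between $2n$ and $2n+3k+3$. We have not determined it for $k\ge2$. Non-rational one-dimensional families exist when $N=2n+1$: take the family generated by the identity and a nonlinear origin-preserving map from [Dor]. We do not know whether every positive-dimensional origin-preserving family with $N=2n$ is rational.

## References

[B] Blackwell, D., An analog of the minimax theorem for vector payoffs, *Pacific J. Math.* 6 (1956), 1–8.

[CG] Cole, B. and Gamelin, T., Tight uniform algebras and algebras of analytic functions, *J. Funct. Anal.* 46 (1982), 158–220.

[CGYY] Chen, J., Gao, Y., Yin, W., and Yuan, P., Degree estimates for rational proper maps between balls, arXiv:2612.43394.

[DF] Drinovec Drnovšek, B. and Forstnerič, F., Strongly pseudoconvex domains as subvarieties of complex manifolds, *Amer. J. Math.* 132 (2010), 331–360.

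[DL] D'Angelo, J. and Lebl, J., On the complexity of proper holomorphic mappings between balls, *Complex Var. Elliptic Equ.* 54 (2009), 187–204.

[Dor] Dor, A., Proper holomorphic maps between balls in one co-dimension, *Ark. Mat.* 28 (1990), 49–100.

[E] Eisenbud, D., *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[Fa1] Faran, J., On the linearity of proper maps between balls in the low codimension case, *J. Diff. Geom.* 24 (1986), 15–17.

[Fa2] Faran, J., Maps from the two-ball to the three-ball, *Invent. Math.* 68 (1982), 441–475.

[G] Grundmeier, D., A note on degree estimates for proper holomorphic maps between balls, arXiv:2612.27049.

[GH] Grundmeier, D. and Halfpap Kacmarcik, J., An application of Macaulay's estimate to sums of squares problems in several complex variables, *Proc. Amer. Math. Soc.* 143 (2015), 1411–1422.

[GLV] Grundmeier, D., Lebl, J., and Vivas, L., Bounding the rank of Hermitian forms and rigidity for CR mappings of hyperquadrics, *Math. Ann.* 358 (2014), 1059–1089.

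[GN] Gao, Y. and Ng, S.-C., A hyperplane restriction theorem for holomorphic mappings and its application for the gap conjecture, *Math. Ann.* 388 (2024).

[Gr] Green, M., Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann, *Lecture Notes in Math.* 1389 (1989), 76–86.

[H] Huang, X., On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions, *J. Diff. Geom.* 51 (1999), 13–33.

[Hak] Hakim, M., Applications holomorphes propres continues de domaines strictement pseudoconvexes de ${\bf C}^n$ dans la boule unité de ${\bf C}^{n+1}$, *Duke Math. J.* 60 (1990), 115–133.

[HJ] Huang, X. and Ji, S., Mapping $B_n$ into $B_{2n-1}$, *Invent. Math.* 145 (2001), 219–250.

[Lo] Løw, E., Embeddings and proper holomorphic maps of strictly pseudoconvex domains into polydiscs and balls, *Math. Z.* 190 (1985), 401–410.

[M] Meylan, F., Degree of a holomorphic map between unit balls from ${\bf C}^2$ to ${\bf C}^n$, *Proc. Amer. Math. Soc.* 134 (2006), 1023–1030.

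[Mac] Macaulay, F. S., Some properties of enumeration in the theory of modular systems, *Proc. London Math. Soc.* 26 (1927), 531–555.

[N] Nash, J., $C^1$ isometric imbeddings, *Ann. of Math.* 60 (1954), 383–396.

[R] Rudin, W., *Function Theory in the Unit Ball of ${\bf C}^n$*, Springer, 1980.

[WYZ] Wang, Z., Yue, C., and Zhou, X., A proof of Ebenfelt's weak SOS conjecture, arXiv:2609.27665.
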